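# Canonical functions without the continuum hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show in ZFC that the $\aleph_2$nd canonical function on $\aleph_1$, and many later ones, can be added by a cardinal preserving forcing. We also show that the continuum hypothesis cannot be omitted from the theorem of Jech and Shelah, and that the range we obtain in ZFC is consistently exact.

## Introduction

We compare ordinal functions on $\omega_1$ modulo the club filter: $f<g$ and $f\le g$ mean that the inequality holds on a club. The *canonical functions* are defined by recursion for as long as possible. The function $f_\alpha$ lies above all $f_\beta$, $\beta<\alpha$, and $f_\alpha\le h$ for every $h$ that also lies above them. The recursion reaches every $\alpha<\omega_2$ [5], and Hajnal showed that in $L$ it stops there (see [8]).

Call an ordinal $\vartheta$ *attainable* if in some cardinal preserving generic extension $f_\alpha$ exists for all $\alpha<\vartheta$. Jech and Shelah [8] proved that under CH every ordinal is attainable. From large cardinals one gets models in which all canonical functions exist [7], or in which the constant function $\omega_1$ is canonical [13, Ch. XVII]. Here we ask what can be done over an arbitrary ground model.

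Call $\vartheta$ *tame* if there are a limit ordinal $\lambda>\max(\vartheta,\omega_1)$ and a finite $w\subseteq\lambda$ such that each $i<\vartheta$ is, for some $A\subseteq\omega_1$, definable over $(L_\lambda[A],\in,A)$ from the elements of $w$. When every real has a sharp, $u_1<u_2<\cdots$ are the first $\omega$ uniform indiscernibles and $u_\omega$ is their supremum.

**THEOREM 1.**

(a) *Every tame ordinal is attainable, by a proper $\aleph_2$-c.c. forcing. The tame ordinals include every $\vartheta$ below the successor of $\omega_2^V$ in $L[A]$, for any $A\subseteq\omega_1$. If every real has a sharp, they include every $\vartheta<u_\omega$.*

(b) *Suppose that $W$ is an inner model of ZFC + CH and that $([\lambda]^\omega)^W$ is stationary in $[\lambda]^\omega$ for every $\lambda\ge\omega_1$. Then every ordinal is attainable.*

*In both cases cofinalities are preserved and the canonical functions obtained map into $\omega_1$.*

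**THEOREM 2.** *Assume Martin's Maximum. There is a generic extension $V_1$ in which $2^{\aleph_0}=\aleph_2$ and every real has a sharp, and which has the following property. In no outer model of $V_1$ with the same $\omega_1$ and $\omega_2$ does $f_\alpha$ exist for all $\alpha<u_\omega^{V_1}$.*

The proof of Theorem 2 uses the fact that the first stage of the construction in [8] needs no hypothesis:

**THEOREM 3.** *For every ordinal $\vartheta$ there is a proper $\aleph_2$-c.c. forcing that adds functions $h_i:\omega_1\to\omega_1$, $i<\vartheta$, with $h_j<h_i$ whenever $j<i$.*

**Remarks**

1. By Theorem 1(a), the $\aleph_2$nd canonical function can be added to any model of ZFC without collapsing cardinals.

2. In $V_1$ we have $u_\omega<\omega_3$, and
$$\vartheta\text{ is attainable}\iff\vartheta\text{ is tame}\iff\vartheta<u_\omega .$$
So, relative to a supercompact cardinal, Theorem 1(a) is optimal, and CH cannot be weakened in [8] even to $2^{\aleph_0}\le\aleph_2$.

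3. The case $W=V$ of Theorem 1(b) is the theorem of [8]. Part (b) also applies to every proper forcing extension of a model of CH. By the strong covering lemma [12, Ch. VII] it applies to $W=L[A]$ if $A\subseteq\omega_1$ and $L[A]$ computes $\omega_1$ and $\omega_2$ correctly. Such an $A$ exists unless $\omega_2$ is inaccessible in $L$.

4. We have not determined the consistency strength of the existence of an unattainable ordinal. In particular we do not know whether it implies that $0^\#$ exists.

The idea of making $f_i(N\cap\omega_1)$ the order type of $N\cap i$ comes from [8]. Our forcing is modelled on Asperó's forcing for adding many clubs [2], including its use of bounds on order types. Veličković [14] used order types of side conditions to dominate canonical functions, in a forcing that collapses cardinals. Lemma 6 is a relative of the failure of Galvin's property, obtained by forcing in [1] and from PFA in [6]. Ishiu and Larson [10] have earlier combined the separation of clubs with indiscernibles for reals.

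Given $\vartheta$, we fix a sufficiently large regular $\chi>\max(\vartheta,\omega_1)$ and a well-ordering $\lhd$ of $H(\chi)$. A *model* is a countable $N\prec(H(\chi),\in,\lhd)$. We write $\delta_N=N\cap\omega_1$, and $\pi_N$ for the transitive collapse. For sets of ordinals, $X<Y$ means that every element of $X$ is below every element of $Y$. The sets are *separated* if $X<Y$ or $Y<X$. We often use the fact that a finite union of sets of ordinals, each of order type less than $\omega^\sigma$, has order type less than $\omega^\sigma$.

## Construction of the forcing

One construction serves for Theorems 1 and 3. Its input consists of families $B_{\delta\gamma}$, $\delta<\gamma<\omega_1$, of finite sets called *blocks*. The elements of a block are models or pairs of ordinals below $\chi$. We require:

(1) If a model $N$ belongs to a block in $B_{\delta\gamma}$, then $\delta_N=\delta$ and $\operatorname{otp}(N,\lhd)\le\gamma$.

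(2) If two members of $B_{\delta\gamma}$ are included in a third, then their union is in $B_{\delta\gamma}$.

(3) Every $\omega_1$-sequence in $B_{\delta\gamma}$ has an uncountable subsequence in which the union of any two terms is in $B_{\delta\gamma}$.

(4) The set $S$ of models $N$ with $\{N\}\in B_{\delta_N\gamma}$ for some $\gamma$ is stationary.

### Definition of $Q$

A condition $p$ consists of

- finitely many pairwise disjoint intervals $[\delta,\gamma]$, where $\delta<\gamma<\omega_1$;
- for each of these intervals, a block in $B_{\delta\gamma}$;
- finitely many *restraints* $(x,\xi,\eta)$, where $x\in H(\chi)$ and $\xi<\eta<\omega_1$.

We demand that $x\notin N$ whenever $N$ is a model in a block of $p$, $(x,\xi,\eta)$ is a restraint of $p$, and $\xi<\delta_N\le\eta$.

A stronger condition may add intervals, enlarge blocks and add restraints. By (2), two conditions are compatible if and only if their coordinatewise union is a condition.

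For $\varepsilon<\omega_1$ let $Q_\varepsilon$ be the set of conditions in which every $\gamma$ and every $\eta$ is at most $\varepsilon$.

**Lemma 1.** *Each $Q_\varepsilon$ is c.c.c. Hence $Q$ is $\aleph_2$-c.c.*

*Proof.* Let $p_\nu\in Q_\varepsilon$ for $\nu<\omega_1$. We may assume that they have the same intervals and, by (3), that the union of any two corresponding blocks is in the appropriate $B_{\delta\gamma}$. We may also assume that the restraints of $p_\nu$ are $(x^k_\nu,\xi^k,\eta^k)$, $k<m$, and that each sequence $\langle x^k_\nu:\nu<\omega_1\rangle$ is constant or $\lhd$-increasing. The constant restraints are obeyed by all the $p_\nu$.

Let $F(\nu)$ be the set of $\mu$ such that $x^k_\mu$ belongs to a model of $p_\nu$ for some nonconstant $k$. By (1), $F(\nu)$ has order type less than $\rho=\omega^{\varepsilon+1}$. Choose $\nu\ge\rho$ outside $\bigcup_{\mu<\rho}F(\mu)$, and then $\mu<\rho$ outside $F(\nu)$. The union of $p_\mu$ and $p_\nu$ is a condition. $\square$

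### Definition of $P$

Suppose that no interval of $p$ satisfies $\delta\le\varepsilon<\gamma$. We then define $p|\varepsilon\in Q_\varepsilon$ as follows. Keep the intervals with $\gamma\le\varepsilon$, together with their blocks. Discard the restraints with $\xi\ge\varepsilon$, and replace $\eta$ by $\min(\eta,\varepsilon)$ in the others.

For $A\subseteq Q$ of size at most $\aleph_1$ and $\varepsilon<\omega_1$, choose a countable $\Gamma(A,\varepsilon)\subseteq A$ such that

(5) if $r\in Q_\varepsilon$ is compatible with $a|\varepsilon$ for some $a\in A$, then it is compatible with $a'|\varepsilon$ for some $a'\in\Gamma(A,\varepsilon)$.

To do so, take a maximal antichain among the conditions of $Q_\varepsilon$ that extend some $a|\varepsilon$. It is countable by Lemma 1.

Let $P$ be the set of conditions all of whose models are closed under $\Gamma$. Compatibility in $P$ agrees with compatibility in $Q$, so $P$ is $\aleph_2$-c.c.

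**Lemma 2.** *If $N$ is a model of $p\in P$ and $A\in N$ is a maximal antichain of $P$, then $A\cap N$ is predense below $p$.*

*Proof.* Let $q\le p$. We may assume that $q$ extends some $a\in A$. Put $\delta=\delta_N$. Each interval of $q$ lies entirely below $\delta$ or begins at or above $\delta$. Choose $\varepsilon<\delta$ greater than all the ordinals below $\delta$ that are endpoints of intervals or restraints of $q$.

Then $q|\varepsilon$ and $a|\varepsilon$ are defined, and $q|\varepsilon\le a|\varepsilon$. By (5) there is $a'\in\Gamma(A,\varepsilon)\subseteq N$ with $a'|\varepsilon$ compatible with $q|\varepsilon$. We claim that the union of $q$ and $a'$ is a condition.

The intervals of $a'$ that are not in $a'|\varepsilon$ lie in $(\varepsilon,\delta)$, which meets no interval of $q$. So only the restraints need checking.

Let $M$ be a model of one of the two conditions, and let $(x,\xi,\eta)$ be a restraint of the other with $\xi<\delta_M\le\eta$. If $\delta_M\le\varepsilon$, then $x\notin M$ because the restrictions are compatible. Suppose $\delta_M>\varepsilon$. Then $M$ is not a model of $q$, since otherwise $\delta_M\ge\delta>\eta$. So $M$ is a model of $a'$, and $M\subseteq N$. The restraint belongs to $q$ and $\eta>\varepsilon$, so $\xi<\delta\le\eta$. Hence $x\notin N$, and so $x\notin M$. $\square$

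Let $G$ be generic for $P$, and let $\mathcal N$ be the set of models that occur in $G$. For $x\in H(\chi)^V$ put
$$C_x=\{\delta_N: x\in N\in\mathcal N\}.$$

**Corollary.**

(i) *$P$ preserves cofinalities. It is proper if $S$ contains a club.*

(ii) *Each $C_x$ is a club.*

(iii) *Let $i<\vartheta$, and let $\langle D_j:j<i\rangle\in V[G]$ be a sequence of clubs. There is $x\in H(\chi)^V$ such that $\delta_N\in D_j$ whenever $x\in N\in\mathcal N$ and $j\in N\cap i$.*

*Proof.* If $N\in S$ is closed under $\Gamma$ and $p\in P\cap N$, we can extend $p$ by an interval $[\delta_N,\gamma]$ with block $\{N\}$. With Lemma 2, (4) and the chain condition, this gives (i). It also shows that $C_x$ is unbounded.

Let $\delta$ be a limit ordinal, and suppose that $p$ has no model $N\ni x$ with $\delta_N=\delta$. For all large enough $\xi<\delta$ we can add the restraint $(x,\xi,\delta)$, which forces that $\delta$ is not a limit point of $C_x$. Thus $C_x$ is closed.

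For (iii), take names $\dot D_j$ forced to be clubs. For $j<i$ and $\xi<\omega_1$ choose a maximal antichain deciding $\min(\dot D_j\setminus\xi)$. Let $x$ be the array of these antichains together with the decided values. By the chain condition, $x\in H(\chi)$. If $x\in N\in\mathcal N$, $j\in N\cap i$ and $\xi<\delta_N$, then Lemma 2 gives $\min(D_j\setminus\xi)<\delta_N$. So $\delta_N\in D_j$. $\square$

## Adding canonical functions

**Lemma 3.** *Suppose that $S$ is a stationary set of models and $c:S\to\omega_1$ satisfies*

(6) *if $\delta_N=\delta_{N'}$ and $c(N)=c(N')$, then $\operatorname{otp}(N\cap i)=\operatorname{otp}(N'\cap i)$ for all $i\in N\cap N'\cap\vartheta$.*

*Then an $\aleph_2$-c.c., cofinality preserving forcing adds canonical functions $f_i:\omega_1\to\omega_1$ for all $i<\vartheta$. It is proper if $S$ contains a club.*

*Proof.* Fix an injection of $\omega_1^3$ into $\omega_1$ whose values exceed their arguments. Let $\gamma(N)$ be its value at $(\delta_N,c(N),\operatorname{otp}(N,\lhd))$. Let $B_{\delta\gamma}$ consist of the nonempty finite sets of $N\in S$ with $\delta_N=\delta$ and $\gamma(N)=\gamma$. Requirements (1)–(4) are immediate. Force with $P$.

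For $i<\vartheta$ put
$$f_i(\delta)=\operatorname{otp}(N\cap i)\qquad\text{if } i\in N\in\mathcal N\text{ and }\delta_N=\delta,$$
and put $f_i(\delta)=0$ if there is no such $N$. Two members of $\mathcal N$ with the same $\delta_N$ lie in a common block, so $f_i$ is well defined by (6). For $j<i$, the club $C_{\langle j,i\rangle}$ witnesses $f_j<f_i$.

Now suppose that $h>f_j$ for all $j<i$, as witnessed by clubs $D_j$. Take $x$ as in part (iii) of the Corollary. Let $\delta\in C_{\langle x,i\rangle}$, and choose $N\in\mathcal N$ with $x,i\in N$ and $\delta_N=\delta$. Then $h(\delta)>\operatorname{otp}(N\cap j)$ for every $j\in N\cap i$. Hence $h(\delta)\ge\operatorname{otp}(N\cap i)=f_i(\delta)$. By induction, $f_i$ is the $i$th canonical function. $\square$

*Proof of Theorem 1(a).* Let $\lambda<\chi$ and $w$ witness that $\vartheta$ is tame. Let $S$ be the club of models containing $\lambda$ and $w$, and let $c(N)$ code $\pi_N(\lambda)$ and $\pi_N(w)$.

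Suppose that $\delta_N=\delta_{N'}=\delta$, $c(N)=c(N')$, and $i\in N\cap N'\cap\vartheta$. The $\lhd$-least $A$ that serves for $i$ belongs to both models. Let $\varphi$ define $i$ from $w$ over $(L_\lambda[A],\in,A)$. Then $\pi_N(i)$ is the ordinal that $\varphi$ defines from $\pi_N(w)$ over
$$(L_{\pi_N(\lambda)}[A\cap\delta],\in,A\cap\delta).$$
The same description applies to $\pi_{N'}(i)$. So (6) holds and Lemma 3 applies.

It remains to verify the examples. Suppose that $e\in L[A]$ maps $\omega_2^V$ onto $\vartheta$. Then $e$ is the $\zeta$th element of $L[A]$ for some $\zeta<\omega_3$. Given $i=e(\nu)$, let $A'\subseteq\omega_1$ code $A$ and a well-ordering of type $\nu$. Then $i$ is definable from $\zeta$ over $(L_{\omega_3}[A'],\in,A')$. So $\lambda=\omega_3$ and $w=\{\zeta\}$ witness that $\vartheta$ is tame.

Suppose that every real has a sharp. By a theorem of Solovay (see [9]),

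(7) each $i<u_{n+1}$ is definable in $L[x]$ from $x,u_1,\dots,u_n$, for some real $x$.

For a cardinal $\lambda>u_\omega$ we have $L_\lambda[x]\prec L[x]$. So $\lambda$ and $\{u_1,\dots,u_n\}$ witness that $u_{n+1}$, and every smaller ordinal, is tame. $\square$

*Proof of Theorem 1(b).* The hypothesis implies that $\omega_1^W=\omega_1$. Let $H=H(\lambda)^W$ for a regular $\lambda>\max(\vartheta,\omega_1)$. In $W$, let $R\subseteq H$ be the set of finite symmetric systems of countable elementary submodels of $H$, ordered by reverse inclusion. We use the following facts from [3, §2].

- Two members $N,N'$ of a system with $\delta_N=\delta_{N'}$ are isomorphic by a map that fixes $N\cap N'$ pointwise.
- If $N\prec H$ is a countable set of $W$ and $p\in R\cap N$, then $p\cup\{N\}\in R$.
- If $N\in q\in R$, then $q\cap N\in R$, and every extension of $q\cap N$ in $R\cap N$ is compatible with $q$.
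- Two systems $\{N_k\}_{k<m}$ and $\{N'_k\}_{k<m}$ are compatible if $(\bigcup_k N_k,\in,N_k)_{k<m}$ and $(\bigcup_k N'_k,\in,N'_k)_{k<m}$ are isomorphic by a map that fixes their intersection pointwise.

We force with $R$ over $V$, and first check the $\aleph_2$-c.c. Given $p_\nu$, $\nu<\omega_2$, let $U_\nu=\bigcup p_\nu$. For the moment identify $\bigcup_\nu U_\nu$ with a subset of $\omega_2$. By Fodor's lemma, $\aleph_2$ of the sets $U_\nu\cap\nu$ lie in one set of size at most $\aleph_1$. Hence $\aleph_2$ of them lie in one countable set $Y$. After thinning out so that $U_\mu\subseteq\nu$ for $\mu<\nu$, we have $U_\mu\cap U_\nu\subseteq Y$.

Enlarge $Y$ to a subset of $H$ that belongs to $W$ and is countable there. By CH in $W$, there are only $\aleph_1$ possibilities for $U_\nu\cap Y$ and for the isomorphism type of the structure associated with $p_\nu$ over $U_\nu\cap Y$. By the fourth fact, two of the conditions are compatible.

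Next let $p\in R$, and let $\dot F$ name a function from $H^{<\omega}$ to $H$. By hypothesis there is a countable elementary submodel $M$ of a large $H(\kappa)$, containing $H,R,p,\dot F$, such that $N=M\cap H$ belongs to $W$ and is countable there. By the second and third facts, $p\cup\{N\}$ is an $M$-generic condition. So it forces that $N$ is closed under $\dot F$. It follows that $R$ preserves $\omega_1$, and that the union $T$ of the generic filter is stationary in $[H]^\omega$.

In the extension, let $S$ be the set of models $N$ with $N\cap H\in T$. By the first fact, (6) holds with $c$ constant. Apply Lemma 3. $\square$

## Adding increasing sequences

For Theorem 3 we must amalgamate models whose collapses disagree. The next lemma shows how uncountably many countable sets of ordinals can be made to overlap in a controlled way.

**Lemma 4.** *Let $\rho<\omega_1$, let $z_\nu$ ($\nu<\omega_1$) be increasing maps from $\rho$ to the ordinals, and let $\Pi$ be a finite partition of $\rho$ into intervals. There are an uncountable $I\subseteq\omega_1$ and a finite refinement of $\Pi$ into intervals, each marked common or private, such that for all $\mu<\nu$ in $I$:*

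(i) *if $J$ is common, then $z_\mu[J]$ and $z_\nu[J]$ have the same strict supremum, and their union has order type $\operatorname{otp}J$;*

(ii) *if $J$ is private, then $z_\mu[J]<z_\nu[J]$;*

(iii) *the sets $z_\mu[J]\cup z_\nu[J]$ for common $J$, and $z_\mu[J]$, $z_\nu[J]$ for private $J$, are pairwise separated.*

*Proof.* We use induction on $\rho$, the case $\rho=0$ being trivial. Let $T$ be a final segment of the last interval of $\Pi$ whose order type has the form $\omega^\sigma$, $\sigma\ge0$. Let $s_\nu$ be the strict supremum of $z_\nu[T]$. We may assume that the sequence of the $s_\nu$ is constant or strictly increasing.

*Case 1: $s_\nu=s$ for all $\nu$.* Since $s$ is a successor or has cofinality $\omega$, there are $t<s$ and a nonempty final segment $J$ of $T$ such that
$$J=\{\xi<\rho:z_\nu(\xi)\ge t\}$$
for uncountably many $\nu$. Keep only these $\nu$ and mark $J$ common. If $\sigma=0$, (i) is clear. Otherwise every proper initial segment of $z_\mu[J]\cup z_\nu[J]$ is a union of two sets of type less than $\omega^\sigma$, so (i) holds again. Apply the induction hypothesis to $\rho\setminus J$. All the resulting sets lie below $t$, which gives (iii).

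*Case 2: the $s_\nu$ increase, with supremum $s$.* Passing to a subsequence, we may assume that $t_\nu=\sup_{\mu<\nu}s_\mu<s_\nu$, and that the nonempty final segment
$$J=\{\xi\in T:z_\nu(\xi)\ge t_\nu\}$$
does not depend on $\nu$. Mark $J$ private. Then $z_\mu[\rho]<z_\nu[J]$ for $\mu<\nu$. Apply the induction hypothesis to $\rho\setminus J$, obtaining $I$ and intervals $K$.

For $\mu<\nu$ in $I$, the set $z_\nu[J]$ lies above all the other sets in (iii). The set $z_\mu[J]$ lies above each $z_\mu[K]$. By (i), it also lies above $z_\nu[K]$ when $K$ is common.

It remains to separate $z_\mu[J]$ from $z_\nu[K]$ for private $K$. The increasing sequence $\langle z_\nu[K]:\nu\in I\rangle$ is either bounded below $s$ or converges to $s$. If it is bounded, discard countably many indices so that every $z_\mu[J]$ lies above the bound. If it converges to $s$, then for each $\mu$ we have $z_\mu[J]<z_\nu[K]$ for all but countably many $\nu$. Thin out $I$ so that this holds whenever $\mu<\nu$. Doing this for each of the finitely many private $K$ gives (iii). $\square$

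*Proof of Theorem 3.* Let $b$ be a finite set consisting of at least one model and possibly some pairs of ordinals. Let $Z_b$ be the set of $i<\vartheta$ that belong to a model of $b$. A *$\gamma$-layout* of $b$ is a function $h:Z_b\to\gamma$, together with a partition of $Z_b$ into finitely many pieces convex in $Z_b$, such that

- $h$ is increasing on each piece;
- if $K<K'$ are pieces that both meet some one model of $b$, then $h[K]<h[K']$;
- if $(i,a)\in b$, then $i\in Z_b$ and $h(i)=a$.

Thus $h$ is increasing on $N\cap\vartheta$ for each model $N\in b$. A layout remains a layout when its partition is refined.

Let $B_{\delta\gamma}$ consist of those $b$ that have a $\gamma$-layout and whose models satisfy (1). Restricting a layout gives (2). Every model belongs to the set $S$ of (4): take $h=\pi_N\restriction\vartheta$ and $\gamma$ large.

To prove (3), let $b_\nu\in B_{\delta\gamma}$, $\nu<\omega_1$, have layouts with functions $h^\nu$. We may assume that $\{i\}$ is a piece whenever $(i,a)\in b_\nu$. Each $Z_{b_\nu}$ has order type less than $\omega^{\gamma+1}$. So we may assume that they all have the same type $\rho$, and that their increasing enumerations $z_\nu$ pull the partitions back to the same partition $\Pi$ of $\rho$.

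Apply Lemma 4, and refine the layouts accordingly. Thin out $I$ so that $a_J=\min h^\nu[z_\nu[J]]$ is independent of $\nu$ for each interval $J$. Since $h^\nu$ is increasing on $z_\nu[J]$,

(8) $a_J+\operatorname{otp}J\le\sup\{h^\nu(i)+1:i\in z_\nu[J]\}\le\gamma$.

For $\mu<\nu$ in $I$, take as pieces for $b_\mu\cup b_\nu$ the sets in Lemma 4(iii). Each piece associated with $J$ has order type $\operatorname{otp}J$. Let $h$ map it increasingly onto $[a_J,a_J+\operatorname{otp}J)$.

Suppose that a model of $b_\nu$ meets pieces associated with $J<J'$. Then it meets $z_\nu[J]$ and $z_\nu[J']$. So $h^\nu[z_\nu[J]]<h^\nu[z_\nu[J']]$, and (8) gives $a_J+\operatorname{otp}J\le a_{J'}$. The same holds for the models of $b_\mu$. Finally, if $(i,a)$ belongs to either block, then $\{i\}$ is a piece associated with some $J$ with $a_J=a$. So $h$ is a $\gamma$-layout of $b_\mu\cup b_\nu$, and (3) holds.

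By the Corollary, $P$ is proper and $\aleph_2$-c.c. Put $h_i(\delta)=a$ if $(i,a)$ occurs in a block of $G$ on an interval beginning at $\delta$, and $h_i(\delta)=0$ if there is no such $a$. If $i\in Z_b$, a layout of $b$ supplies a pair $(i,a)$ that can be added to $b$. By genericity, $h_j(\delta)<h_i(\delta)$ for all $j<i<\vartheta$ and $\delta\in C_{\langle j,i\rangle}$. $\square$

## Construction of the counterexample

We first show that canonical functions reflect the theory of the models $L_\beta[x]$.

**Lemma 5.** *Suppose that $f_\alpha$ exists for all $\alpha\le\beta$, that $x$ is a real, and that $L_\beta[x]\models\mathrm{ZFC}$. Then $L_{f_\beta(\delta)}[x]\models\mathrm{ZFC}$ for club many $\delta$.*

*Proof.* Suppose that $\alpha\le\beta$ and $g(\delta)<f_\alpha(\delta)$ for all $\delta$ in a stationary set $T$. Let $\gamma\le\alpha$ be least such that $T'=\{\delta\in T:g(\delta)\le f_\gamma(\delta)\}$ is stationary. The function that agrees with $g$ on $T'$ and with $f_\gamma$ elsewhere lies above all $f_{\gamma'}$, $\gamma'<\gamma$. Hence $g$ and $f_\gamma$ agree almost everywhere on $T'$, and $\gamma<\alpha$.

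It follows that in every generic ultrapower by the nonstationary ideal, $f_\alpha$ represents the standard ordinal $\alpha$ for each $\alpha\le\beta$. So $\delta\mapsto L_{f_\beta(\delta)}[x]$ represents $L_\beta[x]$. By Łoś's theorem, the set of $\delta$ in question belongs to every generic ultrafilter, and so it contains a club. $\square$

Next we need clubs with small pairwise intersections. We use $\mathrm{MA}_{\aleph_1}$ and the following case of Moore's Mapping Reflection Principle, which follows from PFA [11].

(9) Let $\kappa$ be a large regular cardinal. Suppose that to each countable $M\prec H(\kappa)$ is assigned an open set $O(M)\subseteq\delta_M$ that meets every club of $\omega_1$ belonging to $M$. Then there is a continuous $\in$-chain $\langle M_\nu:\nu<\omega_1\rangle$ such that, for each limit $\nu$, we have $\delta_{M_\mu}\in O(M_\nu)$ for all sufficiently large $\mu<\nu$.

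This is Moore's principle for the open stationary set mapping $M\mapsto\{y\in[\omega_1]^\omega:\sup y\in O(M)\}$.

**Lemma 6.** *Assume PFA. There are clubs $E_\alpha\subseteq\omega_1$, $\alpha<\omega_2$, such that for every $\alpha$ and every limit $\delta<\omega_1$ the set*
$$n(\alpha,\delta)=\{\beta<\alpha: E_\beta\cap E_\alpha\cap\delta\text{ is cofinal in }\delta\}$$
*is countable.*

*Proof.* We choose the $E_\alpha$ by recursion, arranging also that

(10) $\operatorname{otp}n(\alpha,\delta)<\varepsilon$ whenever $\delta<\varepsilon\in E_\alpha$.

Suppose that $E_\beta$ has been chosen for $\beta<\alpha$. Say that a finite $F\subseteq\alpha$ *covers* a set $D$ if $D\subseteq\bigcup_{\beta\in F}E_\beta$.

We claim that if $D\subseteq\omega_1$ has order type $\omega^2$, then every pairwise disjoint family of finite sets covering $D$ is countable. Write $D$ as the union of sets $D_0<D_1<\cdots$ of type $\omega$, and fix a nonprincipal ultrafilter $U_k$ on each $D_k$. If $F$ covers $D$, then some $\beta\in F$ has $E_\beta\cap D_k\in U_k$ for infinitely many $k$.

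An uncountable disjoint family would therefore give an uncountable $Y\subseteq\alpha$, a number $k$, and an $\varepsilon\in D$ above $\delta=\sup D_k$, such that
$$E_\beta\cap D_k\in U_k\quad\text{and}\quad\varepsilon\in E_\beta\qquad\text{for all }\beta\in Y.$$
Then $Y\cap\beta\subseteq n(\beta,\delta)$ for all $\beta\in Y$. Taking $\beta\in Y$ with $\operatorname{otp}(Y\cap\beta)=\varepsilon$ contradicts (10). This proves the claim.

Now let $M\prec H(\kappa)$ be countable, and list the clubs of $\omega_1$ in $M$ as $C^m$, $m<\omega$. The first $\omega^2$ nonzero elements of $C^m$ lie below $\delta_M$. For each $m$ take a maximal disjoint family of finite sets covering them, and let $X(M)$ be the union of all the members of these families. By the claim, $X(M)$ is countable.

If $F\subseteq\alpha\setminus X(M)$ is finite and $m<\omega$, then some nonzero $c\in C^m\cap\delta_M$ lies outside $\bigcup_{\beta\in F}E_\beta$. This union is closed, so it misses some interval $(a,c]$ with $a<c$.

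Consider the pairs consisting of a finite sequence of intervals $(a_m,c_m]$, with $a_m<c_m\in C^m\cap\delta_M$, and a finite $F\subseteq\alpha\setminus X(M)$. An extension may enlarge $F$ and append intervals that miss $\bigcup_{\beta\in F}E_\beta$. This poset is $\sigma$-centered. By $\mathrm{MA}_{\aleph_1}$ there are such intervals $(a_m,c_m]$, for all $m<\omega$, with the property that each $E_\beta$, $\beta\in\alpha\setminus X(M)$, meets only finitely many of them.

Let $O(M)$ be the union of these intervals. It is open and meets every club in $M$. For $\beta\in\alpha\setminus X(M)$, the set $O(M)\cap E_\beta$ is bounded in $\delta_M$.

Apply (9) and let $E=\{\delta_{M_\nu}:\nu<\omega_1\}$. Compute $n(\alpha,\delta)$ with $E$ in place of $E_\alpha$. It is empty unless $\delta=\delta_{M_\nu}$ for a limit $\nu$, and in that case it is included in $X(M_\nu)$. Finally let $E_\alpha$ be the club of those $\varepsilon\in E$ that exceed $\operatorname{otp}n(\alpha,\delta)$ for all limit $\delta<\varepsilon$. Shrinking $E$ can only shrink the sets $n(\alpha,\delta)$, so (10) holds. $\square$

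Martin's Maximum implies PFA, the saturation of the nonstationary ideal and $2^{\aleph_0}=\aleph_2$ [4]. It also implies that every set has a sharp. Woodin [15, §3.1] showed that if the nonstationary ideal is saturated and $\mathcal P(\omega_1)^\#$ exists, then every club in $\omega_1$ contains a club that is constructible from a real. We use his theorem in the following familiar form.

**Lemma 7.** *Assume Martin's Maximum. For each club $E\subseteq\omega_1$ there is a real $x$ such that $E$ contains every $\xi<\omega_1$ with $L_\xi[x]\models\mathrm{ZFC}$.*

*Proof.* Let $D\subseteq E$ be a club in $L[y]$, where $y$ is a real. By indiscernibility, there is $\zeta<\omega_1$ such that $D$ contains either all or none of the countable $y$-indiscernibles above $\zeta$. Since $D$ is a club, it contains all of them.

Let $x$ code $y^\#$ and a well-ordering of $\omega$ of type greater than $\zeta$. Suppose that $\xi<\omega_1$ and $L_\xi[x]\models\mathrm{ZFC}$. Then $\xi>\zeta$. For each $\eta<\xi$, the model $L_\xi[x]$ contains the transitive collapse of the structure generated by $y^\#$ from $\eta+\omega$ indiscernibles. So $\xi$ is a limit of $y$-indiscernibles, and $\xi\in D$. $\square$

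*Proof of Theorem 2.* Let $V$ satisfy Martin's Maximum. The ordinals $u_n$ and $u_\omega$ are computed in $V$ unless we indicate otherwise. Take clubs $E_\alpha$, $\alpha<\omega_2$, as in Lemma 6, and for each a real $x_\alpha$ as in Lemma 7. Note that $L_{u_n}[x_\alpha]\models\mathrm{ZFC}$ for all $n$ and $\alpha$.

By Theorem 3, add an increasing sequence $\langle h_i:i<u_\omega\rangle$ of functions from $\omega_1$ to $\omega_1$. Then collapse $2^{\aleph_1}$ to $\aleph_2$ by conditions of size at most $\aleph_1$, and call the resulting model $V_1$. It has the same $\omega_1$ and $\omega_2$ as $V$, and it satisfies $2^{\aleph_0}=\aleph_2$. Every real of $V_1$ has a sharp, since $V$ is closed under sharps and $V_1$ is a set generic extension. Also $u_\omega\le u_\omega^{V_1}$, and $u_\omega^{V_1}<\omega_3^{V_1}$ by (7).

Suppose that $V'$ is an outer model of $V_1$, with the same $\omega_1$ and $\omega_2$, in which $f_i$ exists for all $i<u_\omega$. We work in $V'$. By induction on $i$ we have $f_i\le h_i$. Together with Lemma 5, this gives for each $\alpha<\omega_2$ an ordinal $\delta_\alpha<\omega_1$ such that, for all $n\ge1$,
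$$f_{u_n}(\delta_\alpha)<f_{u_{n+1}}(\delta_\alpha)<\omega_1\qquad\text{and}\qquad L_{f_{u_n}(\delta_\alpha)}[x_\alpha]\models\mathrm{ZFC}.$$
By the choice of $x_\alpha$, every $f_{u_n}(\delta_\alpha)$ belongs to $E_\alpha$.

There are $\delta<\omega_1$ and a set $Y\subseteq\omega_2$ of size $\aleph_2$ such that $\delta_\alpha=\delta$ for all $\alpha\in Y$. Let $\delta^*=\sup_n f_{u_n}(\delta)$, which is a countable limit ordinal. The cofinal subset $\{f_{u_n}(\delta):n\ge1\}$ of $\delta^*$ is included in $E_\alpha$ for every $\alpha\in Y$.

Take $\alpha\in Y$ such that $Y\cap\alpha$ is uncountable. Then $Y\cap\alpha\subseteq n(\alpha,\delta^*)$. But $n(\alpha,\delta^*)$ is the same set in $V'$ as in $V$, where it is countable. This contradiction proves the theorem. $\square$
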